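\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prp}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\sh}{^{\rm sh}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\begin{center}
{\bf THE FAILURE OF BELYI'S THEOREM FOR FINITE MORPHISMS\\
AND POSTCRITICAL SETS IN HIGHER DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Varieties are irreducible and defined over $\C$, and valuations are trivial on $\C$.

\subsection{The problem}
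Let $X$ be a normal projective curve over $\overline\Q$, and $D$ a finite set of algebraic points on it. By Belyi's theorem \cite{Be}, there is a finite morphism $X\to\PP^1$ which sends $D$ into $\{0,1,\infty\}$ and is \'etale over the complement of these three points. In positive characteristic, Kedlaya \cite{Ke} proved the corresponding statement in every dimension, with the three points replaced by a hyperplane in $\PP^n$. This raises a first question.

\smallskip
(A) {\em In characteristic $0$ and dimension $n\ge2$, is there a pair $(T,\Delta)$ which plays the role of $(\PP^1,\{0,1,\infty\})$?}
\smallskip

Belyi's theorem also has a dynamical form, in which the branch locus may depend on $D$. A finite endomorphism $f$ of a smooth projective variety $X$ is {\em postcritically finite} if there is a closed subset $\Delta\ne X$ such that $f(\Delta)\subset\Delta$ and $f$ is \'etale over $X\setminus\Delta$. The smallest such $\Delta$ is the {\em postcritical set}. DeMarco, Koch and McMullen \cite{DKM} proved that every finite subset of $\PP^1(\overline\Q)$ with at least two points is the postcritical set of a rational map.

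In higher dimension equality is too much to ask, since a periodic hypersurface cannot be of general type (see \cite{IRS}). This says nothing about the strictly preperiodic components, so the question is one of containment.

\smallskip
(B) {\em Is every hypersurface of $\PP^n$ defined over $\overline\Q$ contained in the postcritical set of a postcritically finite endomorphism?}

\subsection{The answers}
The answer to (A) is negative for every $n\ge2$. Given any pair $(T,\Delta)$, we exhibit a normal projective variety over $\Q$ which is not a finite cover of $T$ branched within $\Delta$. We also exhibit a hypersurface of $\PP^n$ over $\Q$ which no such cover $\PP^n\to T$ sends into $\Delta$. This is Theorem \ref{fixed}.

Our main result is that the answer to (B) is negative for every $n\ge3$. In affine coordinates $x_1,\dots,x_n$ on $\PP^n$, put
$$x=x_1,\qquad t=x_2,\qquad y=1+x_2^{n+1}+\dots+x_n^{n+1}.$$
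Then {\em the hypersurface
\begin{equation}\label{seven}
x\,y\,t\,(y-x)\,(t-x)\,(y-x^2)\,(y-tx)=0
\end{equation}
is not preperiodic under any postcritically finite endomorphism of $\PP^n$ of degree at least $2$.} In particular it lies in no postcritical set of such a map. This follows from Theorem \ref{main}, which applies to polarized endomorphisms of any smooth projective variety; see Example \ref{counter}.

\subsection{Our approach}
All iterates of a postcritically finite map are branched within the same set, so one log resolution of that set serves for all of them. Over a node of the resolution, each iterate is locally dominated by the cover which extracts roots of the two branches. It follows that certain valuations attached to the singularities of \eqref{seven} have finite forward orbits.

Let $W$ be the locus $x=y=0$. The exceptional divisor over $W$ is carried to a periodic divisor, which is a family of rational curves. The tangency between $y$ and $y-x^2$ forces the return map on these curves to be a polynomial, of some degree $e$. The factor $y-tx$ makes the family of marked curves degenerate at $t=0$. The factors $t$ and $t-x$ force the base of the family to ramify there to order at least $e$. A comparison of heights then shows that $e$ is as large as the algebraic degree of the endomorphism. This leaves no room for a second preimage of the periodic divisor, so $W$ is itself periodic. But in \eqref{seven}, $W$ is of general type.

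\subsection{Comparison with earlier work}
Postcritically finite endomorphisms in higher dimension were introduced by Forn\ae ss and Sibony \cite{FS}, and many examples are due to Koch \cite{Ko}. Ueda \cite{Ue} showed that they send singular points of the postcritical set to singular points, a fact used by Astorg \cite{As}. Section \ref{sec:covers} may be read as a refinement of this for valuations. Multipliers, Fatou sets and restrictions to periodic subvarieties are treated in the recent papers \cite{Le}, \cite{SZ} and \cite{DLTW}; we do not use their results.

The study of a superattracting germ through its fixed valuations is due to Favre and Jonsson \cite{FJ}. The principle behind Theorem \ref{fixed}, that a finite map does not increase the angular distance between valuations, comes from Gignac and Ruggiero \cite{GR}. In Section \ref{sec:poly} we use the tree of a polynomial, as in \cite{DM}, and the scaling of heights under a polarized map, as in \cite{CS}.

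\subsection{What is left open}
We do not decide (B) for $n=2$, nor (A) for smooth varieties with no marked divisor. Our arguments use finiteness of the morphisms. They say nothing about birational versions of Belyi's theorem, such as the one proposed by Braungardt \cite{Br}.

\section{Covers of a fixed resolution}\label{sec:covers}

\subsection{The situation}\label{situation}
Let $T$ be a normal projective variety of dimension $n\ge 2$, and $\Delta\ne T$ a closed subset containing its singular locus. Fix a projective resolution $Y\to T$ which is an isomorphism over $T\setminus\Delta$, such that the inverse image $B$ of $\Delta$ is a simple normal crossings divisor. A {\em node} is the generic point of a component of the intersection of two components of $B$. There are finitely many nodes.

Let $\pi\colon X\to T$ be a finite surjective morphism from a normal variety, \'etale over $T\setminus\Delta$. Let $Y'$ be the normalization of $Y$ in $\C(X)$. We get a diagram
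$$
\begin{array}{ccc}
Y'&\longrightarrow&Y\\
\downarrow&&\downarrow\\
X&\longrightarrow&T
\end{array}
$$
with finite rows, in which $Y'\to X$ is an isomorphism outside $\pi^{-1}\Delta$.

\begin{dfn}
Let $V\subset X$ be a subvariety. A nonzero rational function is a {\em $\Delta$-unit along $V$} if its divisor on $\Spec\OO_{X,V}$ is supported in $\pi^{-1}\Delta$.

A real valuation of $\C(X)$ with center in $\pi^{-1}\Delta$ is {\em visible} if its center on $Y'$ is a divisor. It then restricts on $\C(T)$ to a positive multiple of $\ord_E$, for a component $E$ of $B$.
\end{dfn}

Let $\eta'\in Y'$ be a point, $\eta$ its image in $Y$, and $u_1,\dots,u_q$ local equations of the components of $B$ through $\eta$. Abhyankar's lemma \cite[XIII, 5.3]{SGA} states that for some $N$ the strict henselizations satisfy
\begin{equation}\label{kummer}
\OO_{Y,\eta}\sh\subset\OO_{Y',\eta'}\sh\subset
\OO_{Y,\eta}\sh[u_1^{1/N},\dots,u_q^{1/N}].
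\end{equation}
The last ring is a regular local ring.

\begin{lem}\label{monomial}
Exactly one prime divisor of $Y'$ through $\eta'$ lies over each branch $u_i=0$. If $\eta'$ maps to the generic point of $V\subset X$, and $h$ is a $\Delta$-unit along $V$, then
$$h^M=\epsilon\, u_1^{m_1}\cdots u_q^{m_q}$$
for some integers $M>0$ and $m_i$, and some unit $\epsilon$ of $\OO_{Y',\eta'}$.
\end{lem}

\begin{proof}
The last ring in \eqref{kummer} has a single height one prime containing $u_i$. Hence so does $\OO_{Y',\eta'}$. The divisor of $h$ at $\eta'$ is supported on these primes, so it is a rational combination of the divisors of the $u_i$. We conclude by normality.
\end{proof}

\begin{lem}\label{visible}
Let $\nu$ be a real valuation whose center $V\subset\pi^{-1}\Delta$ has codimension $c\ge2$ in $X$, and whose residue field is a purely transcendental extension $\C(V)(z_1,\dots,z_{c-1})$. Suppose that each $z_i$ and each $z_i-1$ is the residue of a $\Delta$-unit along $V$ of value $0$. Then $\nu$ is visible.
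\end{lem}

\begin{proof}
Let $\eta'$ be the center of $\nu$ on $Y'$, and $\delta$ the transcendence degree of its residue field over $\C(V)$. Then $\eta'$ has codimension $c-\delta$, so $1\le q\le c-\delta$.

The given $\Delta$-units generate a free abelian group $\Lambda$ of rank $2(c-1)$. Let $\Lambda'$ be the subgroup of those which are units at $\eta'$. Lemma \ref{monomial} embeds $\Lambda/\Lambda'$ in the subspace $\sum m_i\nu(u_i)=0$ of $\Q^q$. Thus
$$\rank\Lambda'\ge 2(c-1)-(q-1)\ge c-1+\delta.$$

Filter $\Lambda$ by the subgroups $\Lambda_i$ generated by the units with residues $z_j$ and $z_j-1$, for $j\le i$. The residue of an element of $\Lambda_i\setminus\Lambda_{i-1}$ is transcendental over $\C(V)(z_1,\dots,z_{i-1})$. The residues of $\Lambda'$ lie in the residue field of $\eta'$. So $\Lambda'$ meets $\Lambda_i\setminus\Lambda_{i-1}$ for at most $\delta$ indices $i$, and $\rank\Lambda'\le2\delta$. Therefore $\delta\ge c-1$.
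\end{proof}

\begin{lem}\label{path}
Let $W\subset\pi^{-1}\Delta$ be a subvariety of codimension $2$ in $X$. Let $\nu_\tau$, for $0\le\tau\le\tau_0$, be pairwise nonproportional real valuations with center $W$, such that $\nu_\tau(h)$ is continuous in $\tau$ for every $h\ne0$. Assume that $\tau_0>0$ and that $\nu_0$ and $\nu_{\tau_0}$ are visible.

Then there are $\tau_1\in(0,\tau_0]$ and a point $\eta'\in Y'$, lying over a node $\eta$, such that:
\begin{enumerate}
\item $\nu_\tau$ has center $\eta'$ for $0<\tau<\tau_1$;
\item $\nu_0$ and $\nu_{\tau_1}$ restrict to multiples of $\ord_E$ and $\ord_{E'}$, where $E\ne E'$ are the two components of $B$ through $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The fiber of $Y'$ over the generic point of $W$ has dimension at most $1$. The center of $\nu_\tau$ is the generic point of a curve in this fiber if $\nu_\tau$ is visible, and a closed point otherwise. So only finitely many $\nu_\tau$ are visible. Let $\tau_1$ be the smallest positive parameter for which this happens.

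For a closed point $\eta'$ of the fiber, the set of $\tau$ with center $\eta'$ is open. Indeed, choose generators $g_i$ of an affine neighborhood of $\eta'$ as an algebra over $\OO_{X,W}$. Choose monic polynomials $\mu_i$ over $\OO_{X,W}$ such that $\mu_i(g_i)$ vanishes at $\eta'$. The center is $\eta'$ exactly when the $\mu_i(g_i)$, and finitely many generators of the ideal of $\eta'$, have positive value.

As $(0,\tau_1)$ is connected, the center is a single point $\eta'$ on this interval. By continuity $\nu_0$ and $\nu_{\tau_1}$ are nonnegative on $\OO_{Y',\eta'}$. Their centers are therefore two distinct divisors through $\eta'$. By Lemma \ref{monomial} these lie over distinct components of $B$.
\end{proof}

\subsection{Monomial valuations}\label{monval}
Let $W\subset X$ have codimension $2$, and suppose that $\OO_{X,W}$ is regular with parameters $x,y$. Put $\kappa=\C(W)$. For $\tau\ge0$ let $\nu_\tau$ be the monomial valuation with $\nu_\tau(x)=1$ and $\nu_\tau(y)=1+\tau$. Then
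\begin{equation}\label{compare}
\nu_0\le\nu_\tau\le(1+\tau)\nu_0\quad\text{on }\OO_{X,W}.
\end{equation}
The residue field of $\nu_0=\ord_W$ is $\kappa(z)$, with $z=y/x$. If $\nu_0(h)=0$, then for small $\tau$ the value $\nu_\tau(h)$ is $\tau$ times the order of the residue of $h$ at $z=0$.

For an integer $p\ge1$, the residue field of $\nu_{1/p}$ is $\kappa(y^p/x^{p+1})$. By Lemma \ref{visible}, {\em if $x$, $y$, $y-x$ and $y^p-x^{p+1}$ are $\Delta$-units along $W$, then $\nu_0$ and $\nu_{1/p}$ are visible.}

Suppose that $\nu_0$ is visible and restricts to $a\ord_E$. Let $\Gamma$ be the generic fiber of $E\to\pi(W)$, viewed as a smooth projective curve over its field of constants. The inclusion $\C(E)\subset\kappa(z)$ gives a morphism $\psi\colon\PP^1_\kappa\to\Gamma$. By its degree we mean the degree of $\PP^1_\kappa\to\Gamma_\kappa$.

\begin{prp}\label{bounds}
There is a constant $C$, depending only on $Y\to T$ and $B$, with the following property. Suppose that $x$, $y$, $y-x$ and $y-x^2$ are $\Delta$-units along $W$. Let $r$ be the ramification index of $\psi$ at $z=0$. Then:
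\begin{enumerate}
\item $\psi(0)$ is a node, $r\ge a/C$, and $\deg\psi\le Ca$;
\item $\psi$ sends every ramification point to a node;
\item if $h$ is a $\Delta$-unit along $W$ with $\nu_0(h)=0$, then $\psi$ sends every zero and pole of the residue of $h$ to a node.
\end{enumerate}
\end{prp}

\begin{proof}
Apply Lemma \ref{path} with $\tau_0=1$. Let $u,u'$ be local equations of $E,E'$ at $\eta$. Since $\nu_\tau$ has center $\eta$ on $Y$ for small $\tau>0$, we have $\psi(0)=\eta$, and $\nu_\tau(u')=r\tau$ for such $\tau$.

By Lemma \ref{monomial} at $\eta'$, the vector $(\nu_\tau(x),\nu_\tau(y))=(1,1+\tau)$ is a fixed linear function of $(\nu_\tau(u),\nu_\tau(u'))$ for $0<\tau<\tau_1$. This linear function is invertible, because its values span the plane. Hence $\nu_\tau(u')=r\tau$ on all of $[0,\tau_1]$, and $\nu_{\tau_1}$ restricts to $r\tau_1\ord_{E'}$.

Choose $g\ne0$ in the maximal ideal of $\OO_{T,\pi(W)}$. Since $\tau_1\le1$, \eqref{compare} gives
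$$r\ord_{E'}(g)\ge\nu_{\tau_1}(g)\ge\nu_0(g)\ge a.$$
Next write $u'=g_1/g_2$ with $g_i\in\OO_{T,\pi(W)}$. The residue of $u'$ is a nonconstant element of $\kappa(z)$ coming from $\Gamma$. It is a quotient of two forms in $x,y$ of degree $\nu_0(g_1)$. So $\deg\psi\le a\ord_E(g_1)$. The functions $g$ and $g_1$ can be chosen in terms of $E$ and $\eta$ alone. This proves (1).

Now let $\xi$ be a closed point of $\PP^1_\kappa$ such that $\psi(\xi)$ is not a node. Let $\xi'\in Y'$ be the center of the composite of $\nu_0$ with $\ord_\xi$. Only the component $E$ of $B$ passes through $\psi(\xi)$. By \eqref{kummer}, the cover at $\xi'$ is obtained, \'etale locally, by extracting a root of the equation of $E$. So the divisor of $\nu_0$ is \'etale over $E$ at $\xi'$, and $\psi$ is unramified at $\xi$. By Lemma \ref{monomial}, a $\Delta$-unit of value $0$ is a unit at $\xi'$. This proves (2) and (3).
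\end{proof}

\section{No fixed branch locus suffices}

For $n\ge2$ and $p\ge1$, let $D_p\subset\PP^n$ be the hypersurface given, in two of the affine coordinates, by
$$xy(y-x)(y^p-x^{p+1})=0.$$
Let $X_p$ be the normalization of the closure in $\PP^{n+1}$ of the affine hypersurface
$$s^6=G,\qquad G=xy\,(y^6-x^6)(y^{6p}-x^{6p+6}).$$
This affine hypersurface is normal, as $G$ is squarefree. Both $D_p$ and $X_p$ are defined over $\Q$.

\begin{thm}\label{fixed}
Let $T$ be a normal projective variety of dimension $n\ge2$, and $\Delta\ne T$ a closed subset. For all sufficiently large $p\equiv1\pmod 3$:
\begin{enumerate}
\item no finite morphism $\PP^n\to T$ which is \'etale over $T\setminus\Delta$ sends $D_p$ into $\Delta$;
\item no finite morphism $X_p\to T$ is \'etale over $T\setminus\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}
We may enlarge $\Delta$, and so place ourselves in the situation of \ref{situation}. Let $E\ne E'$ be components of $B$ with the same image $V$ in $T$. Their valuations are not proportional, so there are nonzero $g,h$ in the maximal ideal of $\OO_{T,V}$ with
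$$\theta(E,E'):=\frac{\ord_{E'}(g)\,\ord_E(h)}{\ord_E(g)\,\ord_{E'}(h)}>1.$$
Take $p$ so large that $1+1/p<\theta(E,E')$ for all these finitely many pairs.

No cover $X\to T$ can then carry a family as in Lemma \ref{path} which has $\tau_0=1/p$ and satisfies \eqref{compare}. Indeed, for the components $E,E'$ given by that lemma, \eqref{compare} would imply $\theta(E,E')\le1+\tau_1\le 1+1/p$. In view of \ref{monval}, this proves (1).

For (2) we construct such a family on $X_p$, along $W=\{x=y=s=0\}$. Let $\OO$ be the local ring of affine $n$-space along $x=y=0$, with its monomial valuations $\nu_\tau$. Then $\OO_{X_p,W}=\bigoplus_{i<6}\OO s^i$. For $0\le\tau\le1/p$ put
$$\tilde\nu_\tau\Bigl(\sum h_is^i\Bigr)=\min_i\Bigl(\nu_\tau(h_i)+\frac i6\,\nu_\tau(G)\Bigr).$$
The exact power of $x$ dividing the initial form ${\rm in}_\tau G$ is $x$ or $x^7$. So $s^6-{\rm in}_\tau G$ is irreducible, and $\tilde\nu_\tau$ is a valuation. These valuations are continuous in $\tau$ and satisfy \eqref{compare}. It remains to show that $\tilde\nu_0$ and $\tilde\nu_{1/p}$ are visible.

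The residue field of $\tilde\nu_0$ contains $z=y/x$ and a square root of $z^{6p+1}(z^6-1)$, namely the residue of $s^3/x^{3p+4}$. The residue field of $\tilde\nu_{1/p}$ contains $z=y^p/x^{p+1}$ and a cube root of $-z(z^6-1)$, namely the residue of $s^2y^{(p-1)/3}/x^{7(p+2)/3}$. In both cases it contains the function field of a geometrically irreducible curve of positive genus over $\C(W)$.

Suppose that one of the two valuations had a center $\eta'$ of codimension $2$ on $Y'$. It would extend to a valuation dominating the two dimensional regular local ring in \eqref{kummer}, with transcendental residue extension. That ring has algebraically closed residue field, so the residue extension is purely transcendental of degree $1$ \cite[Proposition 3]{Ab}. This contradicts L\"uroth's theorem.
\end{proof}

\section{Polynomials over a dynamical base}\label{sec:poly}

\subsection{Heights}\label{heights}
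Let $V$ be a projective variety of dimension $m\ge1$, and $f$ an endomorphism of $V$ with $f^*L\simeq L^{d}$, where $L$ is ample and $d\ge2$. Let $\Omega$ be an algebraic closure of $\C(V)$, and $\vartheta$ an automorphism of $\Omega$ extending $f^*$.

Let $A\subset\Omega$ be a finite set with at least two elements. Let $V_1$ be the normalization of $V$ in a finite extension containing $A$. For a prime divisor $Q\subset V_1$, write $\diam_Q$ for the diameter in the absolute value $\exp(-\ord_Q)$. Put
$$h(A)=\frac1{\deg(V_1/V)}\sum_Q (L^{m-1}\cdot Q)\,\log\diam_Q(A).$$
This does not depend on $V_1$. We claim that
\begin{equation}\label{scale}
h(\vartheta A)=d\,h(A).
\end{equation}
Let $V_2$ be the normalization of $V$ in a finite extension containing $\vartheta\C(V_1)$. Then $\vartheta$ gives a finite morphism $g\colon V_2\to V_1$ over $f$. We have $g^*L\simeq L^d$ and $\deg g\cdot\deg(V_1/V)=d^m\deg(V_2/V)$. The divisor $\sum\log\diam_Q(A)\,Q$ pulls back to the corresponding divisor of $\vartheta A$. Its $L$-degree is multiplied by $d^{1-m}\deg g$, which gives \eqref{scale}.

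\subsection{Discs}\label{discs}
We recall some consequences of the Newton polygon. Give $\Omega$ a nontrivial nonarchimedean absolute value, of residue characteristic $0$. A disc will mean a closed disc with radius in $|\Omega^*|$.

Let $P$ be a polynomial of degree $e\ge1$. It maps each disc $U$ onto a disc, with some degree $\delta(U)\le e$. It induces a polynomial of degree $\delta(U)$ on residue classes, and each critical point of that polynomial lifts to a critical point of $P$. The disc $U$ contains $\delta(U)-1$ critical points, counted with multiplicity. The inverse image of a disc is a disjoint union of discs whose degrees add up to $e$. As $U$ grows around a fixed center, the logarithm of the radius of $P(U)$ is a piecewise linear function of the logarithm of the radius of $U$, with right slope $\delta(U)$.

For $P\in\Omega[\zeta]$ we consider the self-map $\Phi=\vartheta^{-1}\circ P$ of $\Omega$. Its critical values are the images of the critical points of $P$. Its iterates have the same form: $\Phi^j=\vartheta^{-j}\circ P_j$, with $P_j$ a polynomial of degree $e^j$.

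\begin{prp}\label{poly}
Let $P\in\Omega[\zeta]$ have degree $e\ge1$. Let $S\subset\Omega$ be a finite set which contains the critical values of $\Phi$ and satisfies $\Phi(S)\subset S$. Let $v$ be a real valuation of $\Omega$ whose center on $V$ has codimension $1$. Assume that:
\begin{enumerate}
\item $v\circ\vartheta=b\,v$ with $b\ge e$;
\item the numbers $v(\alpha-\alpha')$, for $\alpha\ne\alpha'$ in $S$, are not all equal.
\end{enumerate}
Then $e\ge d$.
\end{prp}

\begin{proof}
{\sc Step 1: a totally invariant disc.}
Use the absolute value $\exp(-v)$. Call a disc {\em branching} if $S$ meets at least two of its residue classes. There are finitely many branching discs.

If $U$ is branching, so is $\Phi(U)$. Otherwise $S\cap\Phi(U)$ lies in a single residue class. The polynomial induced by $P$ on the residue classes of $U$ then takes some value at two distinct points, and has no other critical value. In characteristic $0$ this is impossible.

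For branching discs $U\subsetneq U'$, let $\ell(U,U')$ be the logarithm of the ratio of their radii. Such pairs exist by (2). Their images again form such a pair, and
$$\ell(\Phi U,\Phi U')\le\frac eb\,\ell(U,U')\le\ell(U,U').$$
If $\ell(U,U')$ is minimal, then equality holds. The image pair is then minimal too. Also $\delta(U)=e$, so $\Phi^{-1}(\Phi U)=U$.

Thus $\Phi$ acts on the finite set of minimal pairs. Take a periodic pair $(U,U')$, of period $N$. Then $\Phi^{-N}(U)=U$, and $U$ contains all the critical values of $\Phi^N$.

The set $S\setminus U$ is nonempty, because $U'$ is branching. It is mapped to itself by $\Phi^N$, so it contains a periodic point $\beta$. We may replace $\Phi$, $\vartheta$ and $f$ by iterates, and $e$ and $d$ by the corresponding powers. With $A=S\cap U$, we then have the following:
\begin{itemize}
\item $A$ has at least two elements, and $P(A)\subset\vartheta A$;
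\item $\vartheta A$ contains the critical values of $P$;
\item $P(\beta)=\vartheta\beta$;
\item at $v$, the set $A'=A\cup\{\beta\}$ has larger diameter than $A$.
\end{itemize}

{\sc Step 2: a local inequality.}
Take any absolute value as in \ref{discs}. We claim that
\begin{equation}\label{local}
\frac{\diam\vartheta A'}{\diam\vartheta A}\le\Bigl(\frac{\diam A'}{\diam A}\Bigr)^e .
\end{equation}
Let $U_1$ be the smallest disc containing $\vartheta A$, of radius $\rho_1=\diam\vartheta A$. Its inverse image under $P$ contains all $e-1$ critical points, so it is a single disc $U_0$. This disc contains $A$, so its radius $\rho_0$ is at least $\diam A$.

Fix $\alpha\in A$ and write $P(\zeta)-P(\alpha)=\lambda\prod(\zeta-\alpha_i)$. All the $\alpha_i$ lie in $U_0$, and $|\lambda|\rho_0^e=\rho_1$. Hence
$$\frac{|P(\beta)-P(\alpha)|}{\rho_1}\le\max\Bigl(1,\frac{|\beta-\alpha|}{\rho_0}\Bigr)^e,$$
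which gives \eqref{local}.

{\sc Step 3: summation.}
Take logarithms in \eqref{local} and sum over the prime divisors of a large enough $V_1$. By \eqref{scale},
$$d\,\bigl(h(A')-h(A)\bigr)\le e\,\bigl(h(A')-h(A)\bigr).$$
Every term of $h(A')-h(A)$ is nonnegative. The center of $v$ on $V_1$ is a prime divisor, and its term is positive. So $d\le e$.
\end{proof}

\section{Preperiodic hypersurfaces}

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\ge3$. Let $f$ be a postcritically finite endomorphism of $X$ with $f^*L\simeq L^d$, where $L$ is ample and $d\ge2$. Let $Z\subset X$ be a subvariety of codimension $3$, let $x,y,t$ be a regular system of parameters of $\OO_{X,Z}$, and let $W\supset Z$ be the subvariety defined at $Z$ by $x=y=0$. Suppose that the seven prime divisors defined at $Z$ by
$$x,\quad y,\quad t,\quad y-x,\quad t-x,\quad y-x^2,\quad y-tx$$
are preperiodic. Then $f^{-N}(W)=W$ for some $N\ge1$.
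\end{thm}

\begin{proof}
Let $\Delta$ be the union of the postcritical set and the forward orbits of the seven divisors. Every iterate $f^j$ is \'etale over $X\setminus\Delta$ and sends the seven divisors into $\Delta$. We apply Section \ref{sec:covers} with $T=X$ and $\pi=f^j$, using the same resolution $Y$ for all $j$.

Put $\kappa=\C(W)$, and let $w$ be the $t$-adic valuation of $\kappa$, with center $Z$. Write $\ord_W$ and $\ord_Z$ for the multiplicities along $W$ and $Z$.

\smallskip
{\sc Step 1: finite orbits.}
By Proposition \ref{bounds}, for each $j\ge1$ we have
$$\ord_W\circ f^{j*}=a_j\ord_{E_j}$$
for a component $E_j$ of $B$. We also have a morphism $\psi_j\colon\PP^1_\kappa\to\Gamma_j$. It sends $z=0$ to a node $\eta_j$, with ramification index $r_j$, and
\begin{equation}\label{growth}
r_j\ge a_j/C,\qquad\deg\psi_j\le Ca_j,
\end{equation}
where $C$ does not depend on $j$. Lemma \ref{visible}, with $z_1=y/x$ and $z_2=t/x$, shows that $\ord_Z$ is visible as well. So
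$$\ord_Z\circ f^{j*}=c_j\ord_{H_j}$$
for a component $H_j$ of $B$. In particular there are finitely many subvarieties $f^j(Z)$.

The residue field of $\eta_j$ is finite over $\C(f^jW)$, and $\psi_j$ embeds it in $\kappa$. The restriction of $w$ to it is $b_jw_j$, where $w_j$ is a normalized discrete valuation with center $f^j(Z)$. This center has codimension $1$ in $f^j(W)$, so there are finitely many possibilities for $w_j$.

The triple $(E_j,\eta_j,w_j)$ describes a valuation of $\C(X)$ of rank $3$, and composing this valuation with $f^*$ gives the next triple. So the sequence of triples is eventually periodic. After replacing $f$ by an iterate, we may assume that it is constant for $j\ge1$. We write $(E,\eta,w')$ for its value, and put $\Gamma=\Gamma_1$, $V=f(W)$ and $Z'=f(Z)$. Then $f(V)=V$ and $f(Z')=Z'$.

Let $k$ be the residue field of $\eta$. Then $f^*$ induces endomorphisms $\varphi$ of $\C(E)$ and $\vartheta$ of $k$, and there are positive integers $e,r,b$ with
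$$\ord_E\circ f^*=e\ord_E,\qquad\ord_\eta\circ\varphi=r\ord_\eta,\qquad w'\circ\vartheta=b\,w'.$$
It follows that $a_j=a_1e^{j-1}$, $r_j=r_1r^{j-1}$ and $b_j=b_1b^{j-1}$.

\smallskip
{\sc Step 2: the inequality $b\ge e$.}
For $h\in\OO_{X,Z}$ we have
$$\ord_W(h)\le\ord_Z(h)\le w(h|_W).$$
Choose nonzero $g,g'$ in the maximal ideal of $\OO_{X,Z'}$, such that $g$ vanishes on $V$ and $g'$ does not. Applying these inequalities to $f^{j*}g$ and to $f^{j*}g'$ gives
$$a_j\le c_j\ord_{H_j}(g),\qquad c_j\le b_j\,w'(g'|_V).$$
So $a_j/b_j$ is bounded, and $e\le b$.

\smallskip
{\sc Step 3: the return map is a polynomial.}
Extend the field of constants of $\Gamma$ to $k$. The curve $\Gamma_k$ has genus $0$, as $\PP^1_\kappa$ dominates it. It has a tautological rational point over $\eta$. So its function field is $k(\zeta)$, where we take this point to be $\zeta=\infty$.

The maps $\varphi$ and $\vartheta$ agree on the field of constants of $\Gamma$. Together they define an endomorphism of $k(\zeta)$, which is $\vartheta$ on $k$ and sends $\zeta$ to some $P\in k(\zeta)$. The function $P$ has a pole of order $r$ at $\infty$, and
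$$\deg\psi_j=(\deg P)^{j-1}\deg\psi_1.$$
Letting $j$ grow in \eqref{growth}, we find $r\ge e\ge\deg P$. Since also $\deg P\ge r$, the function $P$ is a polynomial of degree $e=r$.

\smallskip
{\sc Step 4: the marked points.}
Embed $k$ in $\kappa$ by means of $\psi_1$. Let $\Omega$ be an algebraic closure of $\kappa$, and $v$ an extension of $w$ to $\Omega$. Let $\vartheta_0$ be an automorphism of $\Omega$ extending $\vartheta$. The valuations $v\circ\vartheta_0$ and $bv$ agree on $k$, so they are conjugate over $k$. Composing $\vartheta_0$ with a suitable element of ${\rm Gal}(\Omega/k)$, we obtain an extension, again called $\vartheta$, such that $v\circ\vartheta=bv$. We are now in the setting of \ref{heights}, for the endomorphism $f|_V$.

Put $\Phi=\vartheta^{-1}\circ P$. The morphism $\psi_1$ lifts to $\PP^1_\kappa\to\Gamma_k$, and the lift is given by a rational function $R\in\kappa(z)$. For $\xi\in\PP^1(\Omega)$, the point $\Phi^j(R(\xi))$ of $\Gamma_k(\Omega)$ lies over the point $\psi_{j+1}(\xi)$ of $\Gamma$.

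Let $S$ be the set of all points of $\Omega$ which, for some $j\ge0$, are critical values of $\Phi^j\circ R$ or belong to $\Phi^j(R(\{0,1,\infty,t\}))$. The points $0,1,\infty,t$ are zeros or poles of the residues of the $\Delta$-units
$$y/x,\qquad (y-x)/x,\qquad (y-tx)/x.$$
By Proposition \ref{bounds} (2) and (3), every point of $S$ lies over a node. So $S$ is finite. By construction $\Phi(S)\subset S$. Since $R$ is surjective, $S$ contains the critical values of $\Phi$.

\smallskip
{\sc Step 5: the marked points degenerate.}
We check hypothesis (2) of Proposition \ref{poly}. The map $R$ is branched within $S\cup\{\infty\}$, and the inverse image of this set contains the four points $0,1,\infty,t$. So $S$ has at least two elements. If (2) failed, then after an affine change of $\zeta$ the points of $S\cup\{\infty\}$ would have distinct reductions at $v$.

We use the following form of Grothendieck's specialization theorem (see \cite[XIII]{SGA} and \cite[\S3]{Fu}). Over a strictly henselian discrete valuation ring of residue characteristic $0$, consider a finite cover of the generic fiber of $\PP^1$ branched within a union of disjoint sections. After a finite extension of the ring, it extends to a finite cover by a smooth curve, on which the reduced inverse image of the sections consists of disjoint sections.

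Applied to $R$, this shows that $0,1,\infty,t$ have distinct reductions on some smooth model of $\PP^1$. Their cross ratio $t$ would then be a unit. But $v(t)=1$. So (2) holds.

Hypothesis (1) holds by Steps 2 and 4, and the center of $v$ on $V$ is $Z'$. Proposition \ref{poly} gives $e\ge d$.

\smallskip
{\sc Step 6: counting degrees.}
The field $k$ is finite over $\C(V)$, so $[k:\vartheta k]=\deg (f|_V)=d^{n-2}$. Hence
$$[\C(E):\varphi\,\C(E)]\ge r\,[k:\vartheta k]\ge d^{n-1}.$$
Transport $\ord_E$ to the subfield $f^*\C(X)$, which has index $d^n$ in $\C(X)$. One extension of this valuation to $\C(X)$ is $\ord_E$ itself. It has ramification index $e\ge d$ and residue degree at least $d^{n-1}$, so it is the only extension.

The morphism $f$ is finite and flat. So every component of $f^{-1}(V)$ dominates $V$. Moreover the fiber product of $f$ with $Y\to X$ is irreducible, so $Y'$ maps onto it. Thus every component of $f^{-1}(V)$ is the center of a divisor of $Y'$ over $E$, that is, of an extension of our valuation. We conclude that $f^{-1}(V)=V$. Since $f(W)=V$, we get $W=V$.
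\end{proof}

\section{Examples}

\begin{example}\label{counter}
We prove the assertion made in the introduction. Let $n\ge3$, and let $x=x_1$, $t=x_2$ and $y=1+x_2^{n+1}+\dots+x_n^{n+1}$. Let $Z$ be the closure in $\PP^n$ of a component of $x=y=t=0$. Then $x,y,t$ are regular parameters at $Z$. The variety $W$ is the Fermat hypersurface of degree $n+1$ in the hyperplane $x_1=0$. It is smooth of dimension $n-2\ge1$, and $K_W=\OO_W(1)$ is ample.

Suppose that the hypersurface \eqref{seven} were preperiodic under a postcritically finite endomorphism of algebraic degree $d\ge2$. By Theorem \ref{main}, an iterate would restrict to a finite endomorphism $g$ of $W$ with $g^*\OO_W(1)\simeq\OO_W(d^N)$. The ramification divisor of $g$ would be an effective divisor in the class
$$K_W-g^*K_W=\OO_W(1-d^N),$$
which is absurd.

So this hypersurface, of degree $4n+7$ and defined over $\Q$, answers (B) in the negative. So does every hypersurface containing it.
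\end{example}

\begin{example}
The hypotheses of Theorem \ref{main} can be satisfied. Let $x,y,t$ be affine coordinates on $\PP^3$, and let $f(x,y,t)=(x^d,y^d,t^d)$. Each of the seven surfaces is mapped to itself, and the line $x=y=0$ is totally invariant. The hypersurface of Example \ref{counter}, for $n=3$, has the same analytic singularity at $Z$ as the union of these surfaces has at the origin. Thus the singularity at $Z$ is not excluded by itself. It excludes the hypersurface only in combination with the global geometry of $W$.
\end{example}

\end{document}
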